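\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{On the Size of Line-All-Even Sets\\ and of Their Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite nonempty set in $\R^d$ is line-all-even if, in every direction, an even number of parallel lines meet it. Kalmanovich and Nivasch asked for the least number $f_d(n)$ of extra points that suffice to make any $n$-point set line-all-even. They showed that $f_2(n)$ is linear and announced the bound $f_3(n)=O(n^2)$. We determine the order of growth in all dimensions: $f_d(n)=\Theta(n)$ for every fixed $d\ge2$. The proof moves parity errors to coordinate subspaces of smaller and smaller dimension until they vanish. The same method gives line-all-even sets that span $\R^d$ and have $8d^2+O(d)$ points, where the previous bound was $8\cdot5^{d-2}$. It also shows that every centrally symmetric convex body is a Hausdorff limit of line-all-even sets. Finally, we give a nonplanar example in $\R^3$ with $34$ points, improving on $40$.
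\end{abstract}

\section{Introduction}

For a finite set $S\subset\R^d$ and a direction $\ell$, i.e., a one-dimensional subspace, let $n_S(\ell)$ be the number of lines parallel to $\ell$ that meet $S$. A nonempty set $S$ is \emph{line-all-even} if $n_S(\ell)$ is even for all $\ell$. We study two quantities. The first, $f_d(n)$, is the least number such that every $n$-point set in $\R^d$ becomes line-all-even after at most $f_d(n)$ points are added. The second, $s(d)$, is the least size of a line-all-even set that affinely spans $\R^d$.

Planar sets of this kind arose in the work of Leonetti, Russo, and Somaglia on linear spaces of sequences with an even number of accumulation points. An example due to Ravasini appears in a note added to \cite{LRS}. Santos asked whether a line-all-even set can span $\R^3$. Kalmanovich and Nivasch first conjectured that it cannot \cite{KN1}, and then constructed spanning examples in every dimension \cite{KN2}. They proved $s(d)\le8\cdot5^{d-2}$, and they showed that every zonoid is a Hausdorff limit of line-all-even sets. Determining $f_d(n)$ is Problem~5.2 of \cite{KN2}. The upper bounds stated there are
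\[
f_d(n)\le\begin{cases}
13n+8, & \text{if $d=2$,}\\
O(n^2), & \text{if $d=3$ (without proof),}
\end{cases}
\]
and none is stated for $d\ge4$. A counting argument in \cite{KN2} gives the lower bound $(\sqrt2-1)n-O(1)$ in the plane, and an improvement to $n$ is announced.

Our main result is that $f_d(n)=\Theta(n)$ for every fixed $d\ge 2$. This settles the problem up to a constant factor depending on $d$; we do not determine the constant. We also reduce the bound on $s(d)$ from exponential to quadratic, and we make progress on Problems~5.1 and~5.3 of \cite{KN2}, which concern $s(3)$ and the possible Hausdorff limits.

We build on the one-moved-point technique of \cite[Lemma~6.3]{KN1} and \cite[Section~3]{KN2}. There, one point of a centrally symmetric planar set is moved, and points on two axes repair the resulting parity errors. For $d=2$, our construction is a symmetrized form of theirs. In higher dimensions, every repair causes new errors. The new ingredient is a way to confine these errors to smaller coordinate subspaces, together with a rule that keeps a further repair available at every stage.

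Section~\ref{sec:prelim} contains a projection lemma. Section~\ref{sec:method} reduces the construction of line-all-even sets to a parity condition on finite sets of numbers. The bounds on $s(d)$ and $f_d(n)$ are proved in Sections~\ref{sec:size} and~\ref{sec:completion}, respectively. Hausdorff limits are treated in Section~\ref{sec:limits} and small dimensions in Section~\ref{sec:numerical}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

A \emph{difference} of $S$ is a vector $s-s'$ with $s,s'\in S$ and $s\ne s'$. If $\ell$ contains no difference, then $n_S(\ell)=|S|$. Hence, a line-all-even set has even size.

Our sets are built in an even dimension $D\ge d$ and then projected. Call a linear map $\pi:\R^D\to\R^d$ \emph{admissible} for $S\subset\R^D$ if it is injective on $S$ and sends nonparallel differences to nonparallel vectors. The next lemma is essentially \cite[Lemma~2.4]{KN2}.

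\begin{lemma}\label{lem:proj}
Let $2\le d\le D$, and let $S\subset\R^D$ be line-all-even.
\begin{enumerate}
\item If $\pi$ is admissible, then $\pi(S)$ is line-all-even.
\item The admissible maps are dense among all linear maps.
\item If $D\le d+1$ and $A:\R^d\to\R^D$ is linear and injective, then some admissible $\pi$ satisfies $\pi A=I$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
1) If $\ell$ contains no difference of $\pi(S)$, then $n_{\pi(S)}(\ell)=|S|$. Otherwise, $\ell=\pi(\ell')$, where $\ell'$ is spanned by a difference of $S$. Two points of $S$ differ by a vector in $\ell'$ exactly when their images differ by a vector in $\ell$. Thus, $n_{\pi(S)}(\ell)=n_S(\ell')$.

2) There are finitely many conditions on $\pi$. Since $d\ge2$, each fails only on a proper algebraic subset.

3) If $D=d$, take $\pi=A^{-1}$. If $D=d+1\ge3$, choose a vector $w$ outside $A(\R^d)$ and outside every subspace spanned by at most two differences of $S$. Define $\pi$ by $\pi A=I$ and $\pi w=0$.
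\end{IEEEproof}

We write $e_1,\dots,e_D$ for the standard basis of $\R^D$, and we put $e_0=0$ and $F=\{e_1,\dots,e_D\}$.

\section{Deriving Line-All-Even Sets}\label{sec:method}

Every set that we construct is, before projection, of the form $T\cup F$ with $T=-T$. The construction has three steps:
\begin{enumerate}
\item The parity of $n_{T\cup F}(\ell)$ is expressed through the $D+1$ lines $e_i+\ell$.
\item The set $T$ is made invariant under signed permutations of the coordinates, so that these lines can be tracked using absolute values alone.
\item The absolute values are chosen so that all parities are even.
\end{enumerate}

\subsection{First Step: A Parity Formula}

For a finite set $T\subset\R^D$ and a direction $\ell$, let
\[
\tau(\ell)=\{i\in\{0,\dots,D\}:(e_i+\ell)\cap T\ne\emptyset\}.
\]

\begin{lemma}\label{lem:parity}
Suppose that $T=-T$ and that every line through two points of $F$ meets $T$. Then, for every direction $\ell$,
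\[
n_{T\cup F}(\ell)\equiv D+|\tau(\ell)|\pmod2 .
\]
\end{lemma}

\begin{IEEEproof}
The map $x\mapsto-x$ pairs up the lines parallel to $\ell$ that meet $T$, apart from $\ell$ itself. Hence, $n_T(\ell)$ is odd exactly when $0\in\tau(\ell)$. The lines that meet $F$ but miss $T$ are the lines $e_i+\ell$ with $i\ge1$ and $i\notin\tau(\ell)$. They are distinct, because a line through two points of $F$ meets $T$. Their number is therefore $D-|\tau(\ell)\setminus\{0\}|$.
\end{IEEEproof}

\subsection{Second Step: Patterns and Marks}

A \emph{pattern} is a set $X$ of positive reals with $1\le|X|\le D$ and $1\notin X$. Let $T(X)$ consist of the vectors in $\R^D$ whose nonzero coordinates have the elements of $X$ as absolute values, each exactly once. Then
\begin{equation}\label{eq:orbit}
|T(X)|=\frac{2^{|X|}D!}{(D-|X|)!}\le2^DD!\,.
\end{equation}
For a finite family $\X$ of patterns, put $T(\X)=\bigcup_{X\in\X}T(X)$.

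A \emph{profile} $[y_1,\dots,y_s]$ is a nonempty multiset of positive reals, its \emph{entries}, considered up to a common positive factor. The profile of a direction is formed by the absolute values of the nonzero coordinates of a spanning vector. Each profile also has one formal symbol, called its \emph{center}. A pattern $X=\{x_1,\dots,x_s\}$ places the following \emph{marks}.
\begin{itemize}
\item[(a)] It marks the center of $[x_1,\dots,x_s]$.
\item[(b)] For each $j$ and each $x'\in\{x_j+1,|x_j-1|\}$, it marks the entry $x'$ of $[x_1,\dots,x_{j-1},x',x_{j+1},\dots,x_s]$.
\item[(c)] If $s<D$, it marks the entry $1$ of $[1,x_1,\dots,x_s]$.
\end{itemize}
Equal entries of a profile are marked together. Given a family $\X$, the \emph{weight} of a profile is the number of its marked entries, counted with multiplicity, plus one if its center is marked. Marking the same object again does not change the weight.

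\begin{lemma}\label{lem:weight}
For $T=T(\X)$, the number $|\tau(\ell)|$ is the weight of the profile of $\ell$.
\end{lemma}

\begin{IEEEproof}
Let $y$ span $\ell$. We have $0\in\tau(\ell)$ exactly when some $t\in T$ spans $\ell$. Since $T$ is invariant under signed permutations, this holds exactly when the center of the profile is marked.

Let $i\ge1$. If $i\in\tau(\ell)$, then $t-e_i\in\ell$ for some $X\in\X$ and $t\in T(X)$. As $1\notin X$, we have $t_i\ne1$, and so $y_i\ne0$. The entry $|y_i|$ is then marked, by (b) if $t_i\ne0$ and by (c) if $t_i=0$.

Conversely, suppose that $y_i\ne0$ and that the entry $|y_i|$ is marked. By (b) and (c), there are $t\in T$ and $k\ge1$ such that $t-e_k$ has the same profile as $y$, with coordinate $k$ corresponding to coordinate $i$. Thus, some signed permutation $g$ satisfies $g(t-e_k)\in\ell$ and $ge_k=\pm e_i$. Replacing $g$ by $-g$ if necessary, we may assume that $ge_k=e_i$. Then $gt\in T\cap(e_i+\ell)$, so $i\in\tau(\ell)$.
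\end{IEEEproof}

\subsection{Third Step: Balanced Families}

Call $\X$ \emph{balanced} if every profile has even weight.

\begin{lemma}\label{lem:balanced}
If $D$ is even and $\X$ is a balanced family containing $\{2,3\}$, then $T(\X)\cup F$ is line-all-even.
\end{lemma}

\begin{IEEEproof}
For $1\le i<j\le D$, the line through $e_i$ and $e_j$ contains $3e_i-2e_j\in T(\{2,3\})$. Now apply Lemmas~\ref{lem:parity} and~\ref{lem:weight}.
\end{IEEEproof}

The profile $[1]$ never causes a parity error. It is marked only by one-element patterns, and each of these marks both its center and its entry. Its weight is therefore $0$ or $2$. Call all other profiles \emph{proper}. It follows that a union of balanced families is balanced whenever no proper profile is marked by two of the families.

\begin{example}\label{ex:base}
Consider the family
\[
\X_0=\bigl\{\{2,3\},\ \{\tfrac12,\tfrac32\},\ \{\tfrac32\},\ \{2\},\ \{5\}\bigr\}.
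\]
The numbers $\frac12$, $\frac32$, and $5$ also occur in the planar set $I_8$ of \cite{KN2}. Table~\ref{tab:marks} lists all marks that $\X_0$ places on proper profiles. Its last row occurs only if $D>2$. Every listed profile has weight $2$, so $\X_0$ is balanced.
\end{example}

\begin{table}[t]
\centering
\caption{Marks of $\X_0$ on Proper Profiles}\label{tab:marks}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
\hline
Profile & By $\{2,3\}$ & By $\{\frac12,\frac32\}$ & By $\{\frac32\},\{2\},\{5\}$\\
\hline
$[1,1]$ & both entries & both entries & --\\
$[2,3]$ & center & -- & entry $2$\\
$[1,3]$ & entry $1$ & center, entry $1$ & --\\
$[1,2]$ & entry $2$ & -- & entry $1$\\
$[1,5]$ & -- & entry $5$ & entry $1$\\
$[1,2,3]$ & entry $1$ & entry $2$ & --\\
\hline
\end{tabular}
\end{table}

\section{Upper Bound on $s(d)$}\label{sec:size}

Example~\ref{ex:base} already gives small sets in all dimensions.

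\begin{theorem}\label{th:size}
Let $d\ge2$ and $D=2\lceil d/2\rceil$. Then $s(d)\le8D^2-D$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:balanced}, the set $T(\X_0)\cup F$ is line-all-even. By \eqref{eq:orbit}, its size is
\[
2\cdot4D(D-1)+3\cdot2D+D=8D^2-D.
\]
It contains all the points $\pm2e_i$, so it affinely spans $\R^D$. Its image under a surjective admissible map, which exists by Lemma~\ref{lem:proj}, is line-all-even and affinely spans $\R^d$.
\end{IEEEproof}

\section{Bounds on $f_d(n)$}\label{sec:completion}

The main task is to place one generic pattern in a balanced family of bounded size. A profile with $s$ entries and odd weight can be repaired by dividing it by an unmarked entry and deleting that entry. The resulting pattern marks the chosen entry by (c), and all its other marks lie on profiles with $s-1$ entries. The difficulty is that a profile may collect several marks, so an unmarked entry need not exist. The following proof chooses the entries so that one always does.

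\begin{lemma}\label{lem:descent}
Let $z=(z_1,\dots,z_D)\in\R^D$, $D\ge2$, have coordinates that are algebraically independent over $\Q$. There is a balanced family $\X(z)$ such that
\begin{enumerate}
\item $\{|z_1|,\dots,|z_D|\}\in\X(z)$,
\item $|\X(z)|\le6^{D+1}$, and
\item in every proper profile marked by $\X(z)$, the ratio of any two entries is a transcendental element of $\Q(z)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $Z_0,\dots,Z_D$ be variables. A \emph{form} is a nonempty signed sum $\pm Z_{i_1}\pm\dots\pm Z_{i_k}$ of distinct variables. It is \emph{simple} if $k=1$. Its value is taken at $(1,z_1,\dots,z_D)$. A \emph{list} is a sequence of forms in which no variable occurs twice. The absolute values of the forms in a list define a profile. We need two facts.

First, two forms in a list are not proportional, so the ratio of their values is a nonconstant rational function of $z$ over $\Q$. It is therefore transcendental. In particular, the entries of the profile are distinct.

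Second, a proper profile determines its list up to order and signs. Indeed, suppose that $(u_1,\dots,u_s)$ and $(v_1,\dots,v_s)$ define the same profile, with corresponding entries in the same order. For $j\ne k$, the values satisfy $u_jv_k=\pm u_kv_j$. By algebraic independence and homogeneity, this is an identity of polynomials. As $u_j$ does not divide $u_k$, it divides $v_j$. All nonzero coefficients are $\pm1$, so $v_j=\pm u_j$. We may thus identify the entries of such a profile with forms, and speak of its simple entries.

A \emph{frame} of length $s\ge1$ is a list $(w;w_1,\dots,w_s)$ in which at most one of $w_1,\dots,w_s$ is not simple. There is no condition on $w$. Its pattern consists of the values of $|w_1/w|,\dots,|w_s/w|$. By the first fact, these are distinct and different from $1$. Multiplying the profiles in (a)--(c) by $|w|$ shows that this pattern marks
\begin{itemize}
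\item[(a)] the center of the profile of $(w_1,\dots,w_s)$,
\item[(b)] the entry $w_j\pm w$ in the profile of $(w_1,\dots,w_j\pm w,\dots,w_s)$, for each $j$ and each sign, and
\item[(c)] the entry $w$ in the profile of $(w,w_1,\dots,w_s)$, if $s<D$.
\end{itemize}
All these sequences are lists. A list in (a) has at most one nonsimple form. A list in (b) has at most two, and its marked form is nonsimple.

Start with the frame $(Z_0;Z_1,\dots,Z_D)$, and run rounds $s=D,D-1,\dots,2$. We maintain the following invariant: when round $s$ begins, all chosen frames have length at least $s$, and all profiles with more than $s$ entries have even weight. It holds for $s=D$.

In round $s$, consider a profile with $s$ entries and odd weight. No frame of length $s-1$ was chosen in an earlier round, so all its marks are of type (a) or (b). Hence, it has at most two nonsimple entries, and none of its simple entries is marked. Choose an entry $w$ as follows.
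\begin{itemize}
\item If the profile has at most one nonsimple entry, let $w$ be a simple entry. One exists because $s\ge2$.
\item If it has two nonsimple entries, then its center is unmarked, by the remark on (a) and the second fact. As the weight is odd, exactly one of these two entries is marked. Let $w$ be the other one.
\end{itemize}
In both cases, $w$ is unmarked, and at most one of the remaining $s-1$ entries is nonsimple. Thus, $w$ followed by the remaining entries is a frame of length $s-1$, which we add. Its mark of type (c) raises the weight of the given profile by exactly one. Its other marks lie on profiles with $s-1$ entries. Doing this for every profile with $s$ entries and odd weight establishes the invariant for $s-1$.

After round $2$, all proper profiles have even weight, and $[1]$ always does. The patterns of the chosen frames therefore form a balanced family $\X(z)$. Property 1) holds by construction, and 3) follows from the first fact.

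For 2), note that the pattern of a frame is determined by assigning one of six roles to each of the $D+1$ variables. The variable is unused, or it is one of the simple forms $w_j$ up to sign, or it occurs in $w$ with one of two signs, or it occurs in the nonsimple form $w_j$ with one of two signs.
\end{IEEEproof}

\begin{example}
Let $D\ge4$. The initial frame marks the entry $Z_1+Z_0$ of the list $(Z_1+Z_0,Z_2,\dots,Z_D)$. We may repair this with the frame $(Z_2;Z_1+Z_0,Z_3,\dots,Z_D)$. That frame marks the entry $Z_3+Z_2$ of the list $(Z_1+Z_0,Z_3+Z_2,Z_4,\dots,Z_D)$. If this is the only mark on the list, the rule prescribes $w=Z_1+Z_0$. Choosing $w=Z_4$ would leave two nonsimple forms in the frame, and nonsimple forms could then accumulate.
\end{example}

We are now ready for the main result.

\begin{theorem}\label{th:main}
Let $d\ge2$ and $D=2\lceil d/2\rceil$. For all $n\ge1$,
\[
(\sqrt2-1)n-\sqrt2\ \le\ f_d(n)\ \le\ 6\cdot12^DD!\,n+8D^2 .
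\]
In particular, $f_d(n)=\Theta(n)$ for every fixed $d$.
\end{theorem}

\begin{IEEEproof}
Let $P\subset\R^d$ have $n$ points, and let $\mathbb K$ be the field generated over $\Q$ by their coordinates. Choose a real $D\times d$ matrix $A$ and a vector $b\in\R^D$ whose entries, taken together, are algebraically independent over $\mathbb K$. Then $A$ has rank $d$. For $p\in P$, put $z^p=Ap+b$.

For $p\ne p'$, the vectors $(p,1)$ and $(p',1)$ are linearly independent. The $2D$ coordinates of $z^p$ and $z^{p'}$ are therefore linearly independent linear forms over $\mathbb K$ in the entries of $A$ and $b$, and so they are algebraically independent. In the same way, the coordinates of each single $z^p$ are algebraically independent. Hence, Lemma~\ref{lem:descent} applies to every $z^p$, and $\Q(z^p)\cap\Q(z^{p'})=\Q$ for $p\ne p'$.

By property 3) of that lemma, no proper profile is marked by both $\X(z^p)$ and $\X(z^{p'})$. None is marked by both $\X(z^p)$ and $\X_0$ either, since the profiles in Table~\ref{tab:marks} have rational entries. Consequently,
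\[
\X=\X_0\cup\bigcup_{p\in P}\X(z^p)
\]
is balanced. By Lemma~\ref{lem:balanced}, the set $S=T(\X)\cup F$ is line-all-even. It contains every $z^p$ by property 1). By property 2) and \eqref{eq:orbit},
\[
|S|\le8D^2-D+n\cdot6^{D+1}\cdot2^DD!\,.
\]
Lemma~\ref{lem:proj} gives an admissible $\pi$ with $\pi A=I$. The translate $\pi(S)-\pi(b)$ is line-all-even and contains $P$. This proves the upper bound.

The lower bound is the counting argument of \cite[Section~5]{KN2}, which works in any dimension. Choose $P$ so that its $\binom n2$ pairs determine distinct directions, and let $S\supseteq P$ be line-all-even with $|S|=n+t$. If a direction $\ell$ were determined by exactly one pair of $S$, then $n_S(\ell)=|S|-1$ would be odd. Thus, each direction determined by $P$ is also determined by a pair not contained in $P$. It follows that $\binom{n+t}2\ge2\binom n2$, and hence $n+t\ge\sqrt2\,(n-1)$.
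\end{IEEEproof}

\section{Hausdorff Limits}\label{sec:limits}

Problem~5.3 of \cite{KN2} asks which compact sets are Hausdorff limits of line-all-even sets. The next theorem extends \cite[Theorem~1.4]{KN2} from zonoids to all centrally symmetric convex bodies, and to many nonconvex sets.

\begin{theorem}\label{th:limits}
Let $d\ge2$, and let $C\subset\R^d$ be compact with $C=-C$ and $0\in C$. Then $C$ is a Hausdorff limit of line-all-even sets.
\end{theorem}

\begin{IEEEproof}
Fix $\varepsilon>0$, and let $R$ bound the Euclidean norm on $C$. Choose an even $D\ge d$ and points $c_1,\dots,c_D\in C$, not necessarily distinct, such that every point of $C$ is within $\varepsilon$ of some $c_i$. Let $M>5(R+\varepsilon)/\varepsilon$, so that $M>5$.

The only proper profile marked by the patterns $\{M\}$ and $\{1/M\}$ is $[1,M]$. They mark its two entries and not its center, and this profile does not occur in Table~\ref{tab:marks}. Hence, $\X=\X_0\cup\{\{M\},\{1/M\}\}$ is balanced, and $S=T(\X)\cup F$ is line-all-even.

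By Lemma~\ref{lem:proj}, there is an admissible $\pi$ with $\|\pi(Me_i)-c_i\|<\varepsilon$ for all $i$. The points $\pm Me_i$ of $S$ are mapped within $\varepsilon$ of $\pm c_i\in C$. Every other point of $S$ has $\ell_1$-norm at most $5$, so its image is within $5(R+\varepsilon)/M<\varepsilon$ of $0\in C$. Therefore, the line-all-even set $\pi(S)$ is within Hausdorff distance $2\varepsilon$ of $C$.
\end{IEEEproof}

\section{Numerical Results}\label{sec:numerical}

Problem~5.1 of \cite{KN2} asks for $s(3)$, and the bounds given there are $10\le s(3)\le40$. For $d=3$, Theorem~\ref{th:size} is weaker than this, but Lemma~\ref{lem:parity} can be applied directly with $D=3$.

\begin{theorem}\label{th:34}
We have $s(3)\le34$.
\end{theorem}

\begin{IEEEproof}
Let $T$ consist of the origin and all cyclic shifts of
\[
(\pm2,\pm1,0),\qquad(\pm\tfrac12,\pm\tfrac12,0),\qquad(\pm3,0,0),
\]
with independent signs. Then $|T|=1+12+12+6=31$. The set $T\cup F$ has $34$ points and affinely spans $\R^3$. Also, $T=-T$, and $T$ contains the midpoint of any two points of $F$, so Lemma~\ref{lem:parity} applies.

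Write $abc$ for the class of directions spanned by the vectors $(\pm a,\pm b,\pm c)$. Let $V_i$ be the set of directions spanned by the vectors $t-e_i$, $t\in T$. Listing these vectors for $i=3$, and then shifting the coordinates cyclically, gives the classes
\begin{align*}
V_3&:\ 001,010,011,101,103,301,013,031,211,112,\\
V_1&:\ 100,001,101,110,310,130,301,103,121,211,\\
V_2&:\ 010,100,110,011,031,013,130,310,112,121.
\end{align*}
Each class that occurs does so exactly twice. Since $0\in T$, we have $0\in\tau(\ell)$ for all $\ell$, and so $|\tau(\ell)|\in\{1,3\}$. Thus, $3+|\tau(\ell)|$ is always even.
\end{IEEEproof}

Table~\ref{tab:sizes} compares Theorems~\ref{th:size} and~\ref{th:34} with the earlier bound.

\begin{table}[t]
\centering
\caption{Upper Bounds on $s(d)$}\label{tab:sizes}
\begin{tabular}{c|rrrrrr}
\hline
$d$ & $3$ & $4$ & $5$ & $6$ & $8$ & $10$\\
\hline
\cite{KN2} & $40$ & $200$ & $1000$ & $5000$ & $125000$ & $3125000$\\
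New & $\mathbf{34}$ & $\mathbf{124}$ & $\mathbf{282}$ & $\mathbf{282}$ & $\mathbf{504}$ & $\mathbf{790}$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and Future Work}\label{sec:conclusion}

In every fixed dimension, a linear number of extra points is necessary in the worst case, and always sufficient, to make a set line-all-even. Spanning examples need at most quadratically many points in the dimension, and every centrally symmetric convex body can be approximated by line-all-even sets.

Several questions remain. The constant in the upper bound of Theorem~\ref{th:main} is $2^{O(d\log d)}$, while that in the lower bound does not grow with $d$. We do not know whether $s(d)$ has order $d^2$, nor the exact value of $s(3)$. Theorem~\ref{th:limits} relies on central symmetry, so it does not decide whether a filled triangle is a limit \cite[Problem~5.3]{KN2}. Finally, our results concern parallel lines only. They leave open the question of Seoane-Sep\'ulveda \cite[Question~1.1]{KN1} of whether a nonempty finite set in $\R^3$ can meet an even number of parallel planes in every direction.

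\end{document}
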